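\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\Gen}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Holonomy and convexity of Levi-flat complements]{Holonomy of Levi-flat hypersurfaces and convexity of their complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
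We determine which real analytic Levi-flat hypersurfaces in compact complex surfaces have a strongly pseudoconvex complement. For a connected hypersurface, this happens if and only if some leaf has an infinite holonomy group. The condition remains sufficient for smooth hypersurfaces. This gives the optimal form of a theorem of Canales González, who assumed that there is no transverse invariant measure. As an application we prove her conjecture on hyperbolic torus bundles: an analytic Levi-flat hypersurface of this topological type in a compact Kähler surface is fibered by elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

A real hypersurface $M$ in a complex surface $X$ is Levi-flat when the complex lines $TM\cap iTM$ are tangent to a foliation $\F$, called the CR foliation. We take $M$ and $X$ compact. The components of $X\setminus M$ are locally pseudoconvex, and we want to know when they are \emph{strongly pseudoconvex}, that is, when they have an exhaustion function that is strictly plurisubharmonic outside a compact set. By the work of Grauert and Narasimhan, this amounts to being a modification of a Stein space at finitely many points \cite{Grauert}.

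We first review what is known, sorting connected two-sided hypersurfaces into three classes according to their dynamics.

\vspace{1em}

\paragraph*{\textbf{Chaotic hypersurfaces.}} Here $\F$ has no transverse invariant measure. Canales González proved that the complement of a chaotic analytic hypersurface is strongly pseudoconvex \cite[Theorem 4.1]{Canales}. She obtains a positively curved metric on the normal bundle from the work of Deroin and Kleptsyn \cite{DK}, and then applies a theorem of Brunella \cite{Brunella}. Brunella's theorem was extended to hypersurfaces of class $\mathcal C^3$ by Biard and Iordan \cite{BI}, and the method was carried over to limit sets of singular foliations by Deroin, Dupont and Kleptsyn \cite{DDK}.

\vspace{1em}

\paragraph*{\textbf{Hypersurfaces with holonomy and a compact leaf.}} The normal bundle has degree zero on a compact leaf, so it cannot be positive. Nevertheless the complement is Stein in several families of examples, among them those of Nemirovski\u{\i} \cite{Nemirovskii} and certain disc bundles studied by Barrett \cite{Barrett92} (see \cite{Takakura} for ball bundles). We know of no general result for this class. Nemirovski\u{\i}'s examples led Canales González to ask for the optimal hypothesis in her theorem.

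\vspace{1em}

\paragraph*{\textbf{Hypersurfaces without holonomy.}} If $\F$ is defined by a closed analytic $1$-form, then $M$ can be pushed to nearby Levi-flat hypersurfaces, and the maximum principle rules out strong pseudoconvexity. In general, however, $\F$ is governed by commuting circle diffeomorphisms which need not be linearizable, and this argument breaks down.

\vspace{1em}

Our main result, Theorem \ref{thm:main}, settles the question: \emph{a component of the complement of a connected analytic Levi-flat hypersurface is strongly pseudoconvex if and only if some leaf has an infinite holonomy group}. No Kähler or arithmetic assumption is made. In particular the answer is the same on both sides of $M$, and depends only on the topological type of $\F$. We also show that \emph{the condition is sufficient for hypersurfaces of class $\mathcal C^\infty$}. We do not know whether it is necessary in that regularity.

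\vspace{1em}

To prove sufficiency we keep the Hahn--Banach argument of \cite{DK,Canales}, and we add to it weights that are singular along the compact leaves. Some of them are provided by Ueda's theory \cite{Ueda}, which Barrett brought to the subject in \cite{Barrett90}; see also \cite{KO1}. The result is reminiscent of the way holonomy produces contact structures in \cite{ET}.

To prove necessity we use Pérez-Marco's hedgehogs, together with their external circle maps and quasi-invariant curves \cite{PM1,PM2}. Koike and Ogawa applied these objects to neighbourhoods of torus leaves \cite{KO2}. We find, near a hedgehog, pieces of leaves that almost close up, and that both come close to $M$ and visit a fixed compact subset of the complement. A thin tube around them violates the maximum principle.

\vspace{1em}

The theorem has several consequences. In an algebraic surface, \emph{an analytic Levi-flat hypersurface with a leaf of infinite holonomy is tangent to an algebraic foliation}. Combined with a theorem of Adachi and Biard \cite{AB}, it shows that \emph{a transversely affine analytic Levi-flat hypersurface in a Kähler surface is defined by a closed form}, up to a double cover. Finally we prove that \emph{an analytic Levi-flat hypersurface in a Kähler surface that is diffeomorphic to a hyperbolic torus bundle is fibered by elliptic curves}. For algebraic surfaces this was conjectured in \cite{Canales}, where the existence of one compact leaf was obtained.

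\section{Preliminaries}

Unless otherwise stated, $M$ is a compact, connected, two-sided Levi-flat hypersurface of class $\mathcal C^\infty$ in a complex surface. Then $\F$ is transversely oriented. We say that $\F$ \emph{has holonomy} if some leaf has a non trivial holonomy group. We write $\D_r=\{|t|<r\}$ and $\D=\D_1$.

\subsection{Levi-flat hypersurfaces}

A local first integral of $\F$ is a CR function. It extends to a smooth function $w=x+iy$ such that $\bar\partial w$ vanishes to infinite order on $M$. Adding a holomorphic coordinate $z$ along the leaves, we get an \emph{adapted chart} $(z,w)$, in which $M=\{y=0\}$. We take $y>0$ on the positive side. If $M$ is analytic, $w$ can be taken holomorphic. In the smooth case, the Levi form of a function whose derivatives are bounded by powers of $1/|y|$ can be computed as if $w$ were holomorphic, with an error that vanishes to infinite order on $M$.

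Fix a hermitian metric along the leaves. If it is written $\lambda|dz|^2$, we put $\Delta g=g_{z\bar z}/\lambda$ and $|\partial g|^2=|g_z|^2/\lambda$ for functions $g$ on $M$. Fix also a defining function $r$ of $M$, and write $r=e^{-\sigma}y$ in adapted charts. Then $e^{-\sigma}|dx|$ is a metric on the normal bundle of $\F$. The leafwise form $\sigma_z\,dz$ and the curvature
\[\theta=\Delta\sigma\]
are globally defined on $M$. By Stokes' formula, $\theta$ has zero mean on each compact leaf.

We denote by $\Lev_g$ the Levi form of $g$. Let $p\in M$, normalize $z$ by $\lambda(p)=1$, and let $g$ be smooth near $p$. For a vector $v=a\partial_z+b\partial_w$ based at a point outside $M$ that tends to $p$, we have
\begin{equation}\label{eq:levi}
\Lev_{-\log|r|+g}(v)=\big((\theta+\Delta g)(p)+o(1)\big)|a|^2+(1+o(1))\frac{|b|^2}{4y^2}.
\end{equation}

\subsection{Foliations}

A minimal set of $\F$ is a compact leaf, or $M$, or an exceptional minimal set. We use the following classical theorems of Haefliger, Sacksteder and Novikov; see \cite{CC,Sacksteder,Novikov,Imanishi}.

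\begin{thm}\label{thm:classical}
\begin{enumerate}
\item The union of the compact leaves is closed.
\item Every exceptional minimal set contains a leafwise loop whose holonomy has derivative different from $1$.
\item If $\F$ has no holonomy, there are a regular covering $\hat M\to M$ with group $G\simeq\Z^{d+1}$, $d\ge0$, and a diffeomorphism $\hat M\simeq L\times\R$ with $L$ connected, such that the leaves are the sets $L\times\{x\}$ and $G$ acts freely on the leaf space $\R$.
\end{enumerate}
\end{thm}

\subsection{Harmonic measures}

A probability measure $\nu$ on $M$ is \emph{harmonic} if $\int\Delta g\,d\nu=0$ for all smooth $g$. Such measures form a compact convex set, their supports are unions of leaves, and they decompose into ergodic ones. If $\nu$ is ergodic, almost every leafwise Brownian path issued from a $\nu$-typical point is distributed according to $\nu$, and the Lyapunov exponent of $\nu$ is a positive multiple of $-\int\theta\,d\nu$. See \cite{CC,DK} and \cite[\S3.1]{Canales}.

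\begin{thm}[{\cite[Theorems A and B]{DK}}]\label{thm:DK}
A minimal set $\mathcal M$ that supports no transverse invariant measure supports a unique harmonic measure $\nu_{\mathcal M}$, and its Lyapunov exponent is negative. A Brownian path issued from any point near $\mathcal M$ is distributed according to $\nu_{\mathcal M}$ with positive probability.
\end{thm}

\begin{lem}[{\cite[Lemma 3.3]{Canales}}]\label{lem:HB}
If a continuous function $\kappa$ has positive integral against every harmonic measure, then $\kappa+\Delta g>0$ for some smooth function $g$ on $M$.
\end{lem}

\section{Dynamics of hypersurfaces with holonomy}\label{sec:hol}

In this section $\F$ has holonomy. We attach a weight to each compact leaf, and then we describe the harmonic measures.

\subsection{Compact leaves}

Cover a compact leaf $C$ by adapted charts with $C=\{w_i=0\}$. The changes of transverse coordinate are germs $x_i=\gamma_{ij}(x_j)$, which we may choose in the holonomy group of $C$. The Taylor series of $w_i$ along $C$ is holomorphic, and it is obtained by substituting $w_j$ into the Taylor series of $\gamma_{ij}$. In particular $w_i/w_j$ is smooth.

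We call $C$ \emph{hyperbolic} if some $\gamma_{ij}'(0)$ differs from $1$, \emph{flat} if all the $\gamma_{ij}$ are tangent to the identity to infinite order, and \emph{parabolic} otherwise.

\begin{thm}[{\cite[Theorems 1 and 3]{Ueda}}]\label{thm:Ueda}
Let $C$ be a smooth compact curve in a complex surface.
\begin{enumerate}
\item Suppose that $C$ has local holomorphic equations with $v_i-v_j=c_{ij}v_j^{k+1}+O(v_j^{k+2})$, where $k\geq1$ and $(c_{ij})\neq0$ in $H^1(C,\mathcal O)$. Then there is a strictly plurisubharmonic function on a punctured neighbourhood of $C$ that tends to $+\infty$ at $C$.
\item Suppose that for every $k$ there are local holomorphic equations with $v_i-v_j=O(v_j^{k+1})$. Then $C$ is the divisor of a holomorphic function on a neighbourhood of $C$.
\end{enumerate}
\end{thm}

The next lemma refines the argument of \cite{Barrett90}.

\begin{lem}\label{lem:flat}
No compact leaf is flat, and there are only finitely many compact leaves.
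\end{lem}

\begin{proof}
Let $C$ be flat. Truncating the Taylor series of the $w_i$, we can apply Theorem \ref{thm:Ueda}(2), which gives a holomorphic function $\pi$ with divisor $C$. The functions $\pi/w_i$ glue to a holomorphic function on $C$, so we may assume that they equal $1$ there. Near $C$, the fibers of $\pi$ and the levels $\Sigma_t=M\cap\{\Re\pi=t\}$ are then compact connected surfaces.

Let $p$ maximize $\Im\pi$ on $\Sigma_t$. By the open mapping theorem, $\pi$ is constant on the plaque through $p$. The same holds at every point of $M\cap\pi^{-1}(\pi(p))$, so this set is open and closed in the fiber. Hence $\Sigma_t$ is a fiber of $\pi$, and all leaves near $C$ are compact and without holonomy.

A leaf on which other compact leaves accumulate is compact, by Theorem \ref{thm:classical}(1). Its holonomy germs have fixed points tending to $0$, so it is flat. The union of the flat leaves is therefore open and closed. It is empty because $\F$ has holonomy, and the finiteness follows.
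\end{proof}

Let $Z_p$ and $Z_h$ be the unions of the parabolic and of the hyperbolic leaves.

\begin{lem}\label{lem:parabolic}
There is a smooth plurisubharmonic function $\psi_p\geq0$ on $X\setminus Z_p$, vanishing outside an arbitrarily small neighbourhood of $Z_p$, such that the smallest eigenvalue of its Levi form tends to $+\infty$ at $Z_p$.
\end{lem}

\begin{proof}
On a parabolic leaf $C$ we have $\gamma_{ij}(x)=x+c_{ij}x^{k+1}+O(x^{k+2})$, where the real constants $c_{ij}$ represent a non zero homomorphism $\pi_1(C)\to\R$. Since $H^1(C,\R)$ injects into $H^1(C,\mathcal O)$, Theorem \ref{thm:Ueda}(1) applies. Compose the function it gives with a convex increasing function that vanishes on a long half-line and then grows fast enough.
\end{proof}

Now let $C$ be hyperbolic. By Hodge theory there are real harmonic functions $u_i$ on the charts of $C$ with $u_i-u_j=\log\gamma_{ij}'(0)$. The holomorphic form $\partial u=\partial u_i$ is not identically zero. The functions $u_i(z_i)-\log|w_i|$ differ from one another by smooth functions that vanish on $C$. A partition of unity glues them to a function $f$ on a punctured neighbourhood of $C$, and in each chart
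\[f=u(z)-\log|w|+e,\qquad e\text{ smooth},\quad e|_C=0.\]
Thus $\Lev_f(v)=O(|w|)(|a|^2+|b/w|^2)$. Since $|w|f\to0$ at $C$, we obtain
\begin{equation}\label{eq:hyp}
\Lev_{f^2/2}(v)=\Big|u_za-\frac b{2w}\Big|^2+o(1)\Big(|a|^2+\Big|\frac bw\Big|^2\Big)\quad\text{as }w\to0.
\end{equation}
On $M$, the function $|\partial f|$ is bounded near $C$, and $\Delta(f^2/2)$ extends continuously to $C$ with value $|\partial u|^2$.

\subsection{Harmonic measures and positivity}

\begin{lem}\label{lem:null}
There is an open neighbourhood $V$ of $Z_h$ in $X$ such that every harmonic measure vanishes on $V\setminus Z_h$.
\end{lem}

\begin{proof}
Let $C$ be hyperbolic. Solving a Poisson equation on $C$, we find a smooth function $g$ on $M$ such that $|\partial u|^2+\Delta g$ is a positive constant on $C$. The function $F=f^2/2+g$ tends to $+\infty$ at $C$. On a small punctured neighbourhood $\{F\geq R_0\}$ of $C$ in $M$, it satisfies $\Delta F\geq c_1>0$ and $|\partial F|^2\le c_2F$.

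For large $R$ choose a non decreasing smooth function $\beta$ with the following properties. It vanishes below $R_0$, is convex below $R$, has slope $1$ on $[R_0+1,R]$, is constant above $2R$, and $\beta''\geq-2/R$. Then $\beta(F)$ extends smoothly to $M$. For a harmonic measure $\nu$,
\[0=\int\big(\beta'(F)\Delta F+\beta''(F)|\partial F|^2\big)d\nu\geq c_1\,\nu(R_0+1\le F\le R)-4c_2\,\nu(R\le F\le2R).\]
The last term tends to $0$ as $R\to\infty$. Hence $\nu(R_0+1\le F<\infty)=0$.
\end{proof}

\begin{lem}\label{lem:exponent}
If the support of a harmonic measure $\nu$ contains no compact leaf, then $\int\theta\,d\nu>0$.
\end{lem}

\begin{proof}
We may assume $\nu$ ergodic. Let $\mathcal M$ be a minimal set in its support. It carries no transverse invariant measure. Indeed, such a measure would have support equal to $\mathcal M$. If $\mathcal M=M$, this forces every holonomy germ to be trivial. If $\mathcal M$ is exceptional, the contraction given by Theorem \ref{thm:classical}(2) forces its fixed point to be transversely isolated in $\mathcal M$. Both conclusions are false.

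There are $\nu$-typical points arbitrarily near $\mathcal M$. By Theorem \ref{thm:DK}, $\nu=\nu_{\mathcal M}$ and the exponent of $\nu$ is negative.
\end{proof}

Take $V$ as in Lemma \ref{lem:null}, disjoint from $Z_p$ and from the support of $\psi_p$. Let $\psi_h\geq0$ be a smooth function on $X\setminus Z_h$ that vanishes outside a compact subset of $V$ and equals $f^2/2$ near each hyperbolic leaf. The following statement replaces the positivity of the normal bundle.

\begin{prop}\label{prop:positive}
There are a constant $A>0$ and a smooth function $g$ on $M$ such that
\[\theta+\Delta(g+\psi_h+A\psi_p)>0\ \text{ on }M\setminus(Z_h\cup Z_p),\qquad\theta+\Delta g+\tfrac13|\partial u|^2>0\ \text{ on }Z_h.\]
\end{prop}

\begin{proof}
The functions
\[\kappa_0=\theta+\min\big(\Delta\psi_h,\tfrac13\Delta\psi_h\big),\qquad\kappa_1=\min(\Delta\psi_p,1)\geq0\]
extend continuously to $M$. We have $\kappa_0=\theta+\frac13|\partial u|^2$ on $Z_h$, and $\kappa_1=1$ near $Z_p$.

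Let $\nu$ be a harmonic measure whose support avoids $Z_p$. By Lemma \ref{lem:null}, it is a convex combination of normalized area measures of hyperbolic leaves and of a harmonic measure supported outside $V$. The integral of $\kappa_0$ is positive for the former because $\theta$ has zero mean on compact leaves. It is positive for the latter by Lemma \ref{lem:exponent}. So $\int\kappa_0\,d\nu>0$.

Consequently $\int\kappa_1\,d\nu>0$ on the compact set of harmonic measures with $\int\kappa_0\,d\nu\le0$. For large $A$, the function $\kappa_0+A\kappa_1$ has positive integral against all harmonic measures. Lemma \ref{lem:HB} provides $g$.
\end{proof}

\section{Dynamics of commuting circle diffeomorphisms}\label{sec:circle}

This section prepares the case without holonomy. Let $\mathcal D$ be the group of increasing analytic diffeomorphisms of $\R$ that commute with $T(x)=x+1$, and let $\tau$ be the translation number. We identify $T$-invariant subsets of $\C$ with subsets of $\C/\Z$, and put $\T=\R/\Z$.

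Let $G\subset\mathcal D$ be a free abelian group with basis $T,f_1,\dots,f_d$, on which $\tau$ is injective. Let $\Gen\subset G$ be a finite symmetric set containing this basis. We take $\delta>0$ so small that the elements of $\Gen$ are univalent on $\{|y|<3\delta\}$, and that their commutation relations and their expressions in the basis hold there. Our goal is the following alternative.

\begin{prop}\label{prop:alternative}
One of the following holds.
\begin{enumerate}
\item[(a)] The annulus $\{0<y<\delta\}/\Z$ contains a non empty compact set invariant by $\Gen$.
\item[(b)] There is a point $w_0$ with $0<\Im w_0<\delta$ that has the following property. For every $\epsilon>0$ there are an integer $q>1/\epsilon$, a surjective homomorphism $\ell:G\to\Z$ with $\ell(T)=q$ and $\ell\neq0$ on $\Gen\setminus\{\id\}$, and univalent maps $\Psi_k:\D\to\{0<y<\delta\}$, $k\in\Z$, such that:
\begin{enumerate}
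\item[(i)] $\Psi_{k+q}=\Psi_k+1$, and each $\Psi_k(\D)$ has diameter at most $\epsilon$;
\item[(ii)] for $s\in\Gen$ and $k\in\Z$, the map $\Psi_{k+\ell(s)}^{-1}\circ s\circ\Psi_k$ is defined on $\D_{3/4}$ and differs from the identity by at most $q^{-16}$;
\item[(iii)] one of the discs $\Psi_k(\D)$ lies within $\epsilon$ of $w_0$, and another within $\epsilon$ of $\R$.
\end{enumerate}
\end{enumerate}
\end{prop}

If $d=0$ then (a) holds, so we assume $d\geq1$. By Denjoy's theorem, $G$ is topologically conjugate to a group of translations. Thus there is a $G$-invariant measure $\mu$ on $\R$, with full support and no atoms, such that $\tau(g)$ is the signed measure of the interval from $x$ to $g(x)$. We will need the following theorem, due to Herman and Yoccoz for $d=1$ \cite{Yoccoz} and to Fayad and Khanin in general \cite[Corollary 1]{FK}.

\begin{thm}\label{thm:FK}
Let $f_1,\dots,f_d\in\mathcal D$ commute. Suppose that $\max_i\operatorname{dist}(k\tau(f_i),\Z)\geq ck^{-n}$ for some $c,n>0$ and all $k\geq1$. Then the $f_i$ are simultaneously conjugate in $\mathcal D$ to translations.
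\end{thm}

\subsection{Distortion}

An \emph{approximation of order $q$} is a surjective homomorphism $\ell:G\to\Z$ such that $\ell(T)=q$ and $|\tau(s)-\ell(s)/q|\le q^{-2}$ for $s\in\Gen$. We call an element $T^ns_m\cdots s_1$, with $s_j\in\Gen$, \emph{short} if the integers $\ell(s_j\cdots s_1)$, $0\le j\le m$, take each value modulo $q$ at most twice. The following is a version of the complex Denjoy estimate of Yoccoz; compare \cite{PM2}.

\begin{lem}\label{lem:distortion}
There are $c\geq1$ and $\eta_0>0$, depending only on $\Gen$, with the following property. Let $I$ be an interval with $\mu(I)=4/q$, let $x\in I$ and $\eta\le\eta_0$. Then every short element $g$ extends holomorphically to the disc of center $x$ and radius $\eta|I|$, and on this disc
\[\Big|\frac{g'}{g'(x)}-1\Big|\le c\eta,\qquad c^{-1}|g(I)|\le g'(x)|I|\le c|g(I)|.\]
\end{lem}

\begin{proof}
Put $g_j=s_j\cdots s_1$. As $m<2q$, we have $|\tau(g_j)-\ell(g_j)/q|\le2/q$. So the intervals $g_j(I)$ cover each point of $\T$ at most $18$ times, and $\sum|g_j(I)|\le18$. Let $c_0$ bound $|s''/s'|$ on $\{|y|<\delta\}$ for $s\in\Gen$. By the chain rule, $g_j'$ varies on $I$ by a factor at most $e^{18c_0}$. This gives the second estimate, and also $\sum g_j'(x)|I|\le c_1:=18e^{18c_0}$.

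Suppose that $|g_i'|\le2g_i'(x)$ on the disc for all $i<j$. Then $\sum_{i<j}|g_i-g_i(x)|\le2c_1\eta$ there. For small $\eta$ it follows that $g_j$ is defined on the disc and that $|\log(g_j'/g_j'(x))|\le2c_0c_1\eta<\log2$. We conclude by induction.
\end{proof}

We always take $\eta\le\eta_0$ with $6c\eta\le10^{-20}$. Put $P=\{|t|\le1/4,\ \Im t\geq1/16\}$. The lemma has two complements.

\begin{enumerate}
\item[(D1)] The points $g(x+\eta|I|t)$, $t\in P$, have imaginary part comparable to $|g(I)|$ and lie at distance $O(|g(I)|)$ from $g(I)$. Moreover $|g(I)|\to0$ uniformly as $q\to\infty$. So if $g(I)$ contains a given point $x_0$, these points tend to $x_0$ non-tangentially as $q\to\infty$.
\item[(D2)] Suppose that for each $k\in\Z$ we have $\ell(g_k)=k$, where $g_k$ is a power of $T$ times a word of fewer than $q$ letters. Then $|\tau(g_k)-k/q|\le1/q$, so the intervals $g_k(I)$ cover $\R$.
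\end{enumerate}

\subsection{Hedgehogs}

The ideas of this paragraph are due to Pérez-Marco \cite{PM1,PM2}; see also \cite[\S7]{KO2} for commuting germs. We prove the statements we need for circle maps.

A \emph{full continuum} is a compact connected set $K\subset\C/\Z$ with $\T\subset K\subset\{0\le y\le\delta\}$, such that $\Omega_K=\{y>0\}\setminus K$ is connected. Its \emph{height} is $\max_Ky$. Let $h_K:\{y>0\}\to\Omega_K$ be the conformal map that commutes with $T$ and for which $h_K(\zeta)-\zeta$ has a purely imaginary limit at $i\infty$. The maximum principle gives $0\le\Im(h_K(\zeta)-\zeta)\le\delta$. By Lindelöf's theorem, the non-tangential limits of $h_K$ include the accessible points of $\partial\Omega_K$, so they are dense in $\partial\Omega_K$.

Let $g\in\mathcal D$ and $g^{-1}$ be univalent on $\{|y|<3\delta\}$, and suppose that $g(K)=K$. Then $h_K^{-1}gh_K$ is defined on $\{0<y<\delta\}$, and extends by Schwarz reflection to $\{|y|<\delta\}$. Its restriction $g_K\in\mathcal D$ is the \emph{external map}. We call $K$ a \emph{hedgehog of $g$} if moreover $\tau(g_K)=\tau(g)$.

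This property passes to limits. Let $g_n\to g$ on the strip, and let $K_n$ be hedgehogs of $g_n$ that converge in the Hausdorff topology. Let $K$ be the limit, with the bounded components of its complement in $\{y>0\}$ filled in. By Carathéodory's kernel theorem $h_{K_n}\to h_K$. The external maps therefore converge on $\{0<|y|<\delta\}$, and on $\R$ by the maximum principle. Since $\tau$ is continuous, $K$ is a hedgehog of $g$.

\begin{lem}\label{lem:exist}
If $\tau(g)$ is irrational, then $g$ has hedgehogs of every height $\delta'\in(0,\delta]$.
\end{lem}

\begin{proof}
There are arbitrarily small $t$ for which $\tau(g+t)$ is Diophantine. So, passing to the limit, it suffices to treat the Diophantine case. The circle $\T$ is a hedgehog, and by compactness there is a highest hedgehog $K$ of height at most $\delta'$. By Theorem \ref{thm:FK}, $g_K$ is analytically linearizable. Hence $K$ is surrounded by arbitrarily close invariant Jordan curves, on which $g$ has translation number $\tau(g)$. Such a curve bounds, together with $\T$, a hedgehog higher than $K$. So $K$ has height $\delta'$.
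\end{proof}

\begin{lem}\label{lem:compare}
Let $\tau(g)$ be irrational, let $K$ be a hedgehog of $g$, and let $K'$ be a full continuum with $g(K')\subset K'$. Then $K'\subset K$ or $K\subset K'$.
\end{lem}

\begin{proof}
Assume $K'\not\subset K$. We apply Lemma \ref{lem:distortion} to the group generated by $T$ and $g_K$, with $\ell(g_K)=p$ for a convergent $p/q$ of $\tau(g)$. The iterates $g_K^j$, $0\le j<q$, are short. Let $I(x)$ be the interval of measure $4/q$ with left end $x$. For large $q$, the image under $h_K$ of the closed curve $x\mapsto x+i\eta|I(x)|/8$ separates $\T$ from a given point of $K'\setminus K$. So $h_K(\zeta)\in K'$ for some $\zeta$ on this curve, and then $h_K(g_K^j\zeta)\in K'$ for $0\le j<q$.

By (D1) and (D2), $K'$ contains every non-tangential limit of $h_K$. Hence it contains $\partial\Omega_K$. Since $K'$ is full, it contains $K$.
\end{proof}

\begin{lem}\label{lem:common}
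There is a hedgehog of $f_1$, of positive height at most $\delta/2$, that is invariant by $\Gen$.
\end{lem}

\begin{proof}
Start with a hedgehog $K\ne\T$ of $f_1$, so low that $K$ and all the $s(K)$, $s\in\Gen$, have height at most $\delta/2$. Let $s\in\Gen$ not be a power of $T$, so that $\tau(s)$ is irrational. The set $s(K)$ is again a hedgehog of $f_1$, because $h_{s(K)}^{-1}sh_K$ extends by reflection and conjugates the two external maps. By Lemma \ref{lem:compare}, after replacing $s$ by $s^{-1}$ if necessary, we have $s(K)\subset K$.

The intersection $K_\infty=\bigcap_{j\geq0}s^j(K)$ is a hedgehog of $f_1$. It is invariant by $s$, and by every element of $\Gen$ that preserves $K$. Let $K''\neq\T$ be a hedgehog of $s$ lower than $K$. No $s^j(K)$ is contained in $K''$, so all of them contain $K''$ by Lemma \ref{lem:compare}. Thus $K_\infty\neq\T$. We replace $K$ by $K_\infty$ and repeat the argument for each element of $\Gen$.
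\end{proof}

\subsection{Proof of Proposition \ref{prop:alternative}}

Assume that (a) fails. Let $K$ be given by Lemma \ref{lem:common}, and put $h=h_K$. The compact invariant set $\partial\Omega_K$ must meet $\T$. It also contains the highest points of $K$. We choose for $w_0$ a non-tangential limit of $h$ with $\Im w_0>0$.

The external maps define an action of $G$ on $\R$, which is faithful by the identity principle. The translation number of $(f_1)_K$ is irrational, so this action is topologically conjugate to an action by translations, and its translation number is injective on $G$. \emph{Until the end of the proof, $G$, $\tau$ and $\mu$ refer to this external action.}

If it were analytically linearizable, the images under $h$ of invariant circles would give (a). So the arithmetic condition of Theorem \ref{thm:FK} fails. Hence there are approximations $\ell$ of arbitrarily large order $q$ such that
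\[|\tau(s)-\ell(s)/q|\le q^{-60}\qquad(s\in\Gen).\]
For large $q$ we have $\ell\neq0$ on $\Gen\setminus\{\id\}$.

\vspace{1em}

\paragraph*{\textbf{Return maps.}} For each class modulo $q$, choose a shortest word in $\Gen$ on which $\ell$ takes a value in this class. Multiplying by powers of $T$, we get elements $g_k$ with $\ell(g_k)=k$ and $g_{k+q}=Tg_k$. They satisfy (D2). The \emph{return maps}
\[g_{k+\ell(s)}^{-1}\,s\,g_k\qquad(k\in\Z,\ s\in\Gen)\]
are finite in number. They are short, and their translation numbers are at most $\beta=2q^{-59}$ in absolute value.

Take an interval $I$ with $\mu(I)=4/q$ and cut it into $\lfloor2/(q\beta)\rfloor$ intervals of equal measure. Let $x$ be the $\mu$-midpoint of the shortest one. Every return map moves $x$ by at most $q\beta|I|$.

We now write the return maps $F$ in the coordinate $t\in\D$ of the point $x+\eta|I|t$, and put $v_F=F-\id$. For large $q$ we have $|v_F(0)|\le q^{-57}$. If $F\neq\id$, then $F$ has no real fixed point. Since $|F'/F'(0)-1|\le c\eta$, this forces $|F'(0)-1|\le3c\eta$, as otherwise $v_F$ would change sign on $(-1,1)$. Therefore $|v_F|\le6c\eta\le10^{-20}$ on $\D$. In particular the return maps commute on $\D_{3/4}$.

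\vspace{1em}

\paragraph*{\textbf{The return maps are very close to the identity.}} Let $\varsigma$ be the largest of the numbers $\sup_{\D_{1/4}}|v_F|$, and let $F_0$ realize it. We claim that $\varsigma\le q^{-19}$. We may assume $\varsigma>0$. If $v_{F_0}$ has no zero in $\D_{1/2}$, the claim is Harnack's inequality for the positive harmonic function $-\log|v_{F_0}|$.

Suppose that $F_0$ has a fixed point $t_0\in\D_{1/2}$. By symmetry we can take $\Im t_0>0$. The three circles theorem gives $|v_F|\le\varsigma^{1/5}$ on $\D_{3/4}$ for every return map $F$. Put $m=\lfloor\varsigma^{-1/5}/4\rfloor$. For $j\le m$, let $Z_j$ be the set of images of $t_0$ under compositions of at most $j$ return maps. These sets lie in $\D_{3/4}$, and they consist of fixed points of $F_0$ by commutativity.

On the other hand, a Blaschke factor with its zero in $\D_{3/4}$ is bounded by $16/19$ on $\D_{1/4}$. So $v_{F_0}$ has at most $6\log(1/\varsigma)$ zeros in $\D_{3/4}$, and this is less than $m$ because $\varsigma\le10^{-20}$. Hence $Z_j=Z_{j+1}$ for some $j<m$. The set $\bigcup_kh\big(g_k(x+\eta|I|Z_j)\big)$ is then finite modulo $\Z$ and invariant by the original action of $\Gen$. This gives (a), contrary to our assumption. The claim is proved.

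\vspace{1em}

\paragraph*{\textbf{Conclusion.}} Define
\[\Psi_k(t)=h\Big(g_k\big(x+\eta|I|(\tfrac i8+\tfrac t{16})\big)\Big),\qquad t\in\D.\]
The maps in (ii) are the return maps rescaled by a factor $16$, so (ii) follows from the claim. By (D1), the discs $h^{-1}\Psi_k(\D)$ have bounded hyperbolic diameter in the upper half-plane and tend uniformly to $\R$. Their images tend uniformly to $\partial\Omega_K$, and Koebe's distortion theorem gives (i). Finally, by (D1) and (D2), any given non-tangential limit of $h$ is approached by one of the discs $\Psi_k(\D)$ as $q\to\infty$. Since $\partial\Omega_K$ meets $\T$, this gives (iii). \qed

\section{Geometry of the complement}

We can now prove the main theorem. In its statement, $M$ need not be connected or two-sided.

\begin{thm}\label{thm:main}
Let $X$ be a compact complex surface, $M\subset X$ a compact Levi-flat hypersurface of class $\mathcal C^\infty$, and $D$ a connected component of $X\setminus M$.
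\begin{enumerate}
\item If each component of $\partial D$ contains a leaf with infinite holonomy group, then $D$ is strongly pseudoconvex, hence a modification of a Stein space.
\item If $M$ is real analytic, the converse holds.
\end{enumerate}
\end{thm}

A foliation whose holonomy groups are all finite has a transverse invariant measure, so (1) contains \cite[Theorem 4.1]{Canales}.

Strong pseudoconvexity depends only on a collar of $\partial D$, so the components of $\partial D$ can be treated one at a time. If a component is one-sided, we pass to the double cover of a tubular neighbourhood that makes it two-sided. Each side of the lift maps biholomorphically onto the punctured neighbourhood. A non trivial increasing germ has infinite order, so the lifted foliation has holonomy exactly when the original one has an infinite holonomy group. The theorem thus reduces to Propositions \ref{prop:suff} and \ref{prop:nec}, in which $M$ is again connected and two-sided.

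\subsection{Construction of an exhaustion function}

\begin{prop}\label{prop:suff}
If $\F$ has holonomy, there is a smooth strictly plurisubharmonic function on a punctured neighbourhood of $M$ that tends to $+\infty$ at $M$.
\end{prop}

\begin{proof}
Take $A$ and $g$ from Proposition \ref{prop:positive}, extend $g$ smoothly, and put
\[\Phi=-\log|r|+g+\psi_h+A\psi_p.\]
This function tends to $+\infty$ at $M$. It suffices to show that its Levi form is positive near each point $p\in M$, outside $M$.

If $p$ is not on a compact leaf, this follows from \eqref{eq:levi} and Proposition \ref{prop:positive}. If $p\in Z_p$, the Levi form of $-\log|r|+g$ is bounded below by \eqref{eq:levi}, and we conclude by Lemma \ref{lem:parabolic}. Let $p\in Z_h$. Since $|y|\le|w|$, we have
\[\frac12\cdot\frac{|b|^2}{4y^2}+\Big|u_za-\frac b{2w}\Big|^2\geq\frac12\Big|\frac b{2w}\Big|^2+\Big|u_za-\frac b{2w}\Big|^2\geq\frac13|u_za|^2.\]
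Adding \eqref{eq:levi} and \eqref{eq:hyp}, we get
\[\Lev_\Phi(v)\geq\Big(\big(\theta+\Delta g+\tfrac13|\partial u|^2\big)(p)+o(1)\Big)|a|^2+\Big(\frac12+o(1)\Big)\frac{|b|^2}{4y^2}.\]
This is positive by Proposition \ref{prop:positive}.
\end{proof}

\subsection{The obstruction in the absence of holonomy}

\begin{prop}\label{prop:nec}
Suppose that $M$ is real analytic and that $\F$ has no holonomy. Let $W$ be an open collar on one side of $M$. Then no smooth strictly plurisubharmonic function on $W$ tends to $+\infty$ at $M$.
\end{prop}

\begin{proof}
Suppose that $\phi$ is such a function. Consider the covering $\hat M\simeq L\times\R$ of Theorem \ref{thm:classical}(3), and extend it to a covering $\hat U$ of a tubular neighbourhood of $M$. The leaf space is an analytic line on which $G$ acts freely. We choose its coordinate so that one element of a basis of $G$ is $T$. Then $G\subset\mathcal D$ and $\tau$ is injective on $G$. We take the rest of the basis with $0<\tau(f_i)<1$. The projection $\hat M\to\R$ extends to a holomorphic submersion $w=x+iy$ near $\hat M$, and we may assume that $W$ lies on the side $y>0$.

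Fix $l_0\in L$ and a connected, relatively compact open set $L_1\subset L$ containing $l_0$. We take it so large that the translates of $L_1\times(-1,1)$ cover $\hat M$, and that $T^{\pm1}$ and the $f_i^{\pm1}$ send $\{l_0\}\times[-2,2]$ into $L_1\times(-4,4)$. Thicken the latter set to a relatively compact open set
\[N\simeq L_1\times\{|x|<4,\ |y|<\delta_1\}\subset\hat U,\]
in such a way that $w$ is the second projection. The set $\Gen=\{s\in G: s\bar N\cap\bar N\neq\emptyset\}$ is finite. For small $\delta_1$ we have $w\circ s=s\circ w$ on $N\cap s^{-1}N$.

Choose a smooth function $\chi\geq0$, compactly supported in $N\cap\{|x|<1\}$, with $\sum_{\gamma\in G}\chi\circ\gamma=1$ near $\hat M$. Take $\delta<\delta_1$ so small that this identity holds on $N\cap\{|y|\le\delta\}$, and that $N\cap\{0<y\le\delta\}$ projects into $W$. We apply Proposition \ref{prop:alternative}.

In case (a), let $\Lambda$ be the invariant compact set. The sets $N\cap w^{-1}(\Lambda)$ and $\supp\chi\cap w^{-1}(\Lambda)$ have the same projection to $W$. This projection is thus compact and is a union of holomorphic discs. The function $\phi$ has a maximum on it, which is impossible.

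So we are in case (b). We may assume $|\Re w_0|\le1/2$. Fix a compact neighbourhood $E\subset W$ of the projection of $(l_0,w_0)$. We take $\epsilon$ small, so that $q$ is large. The constants below do not depend on $\epsilon$, $q$ or $k$.

\vspace{1em}

\paragraph*{\textbf{Step 1: an approximate fibration.}} In $\hat U/\ker\ell$, let $N_k$ be the image of $\gamma^{-1}N$ for any $\gamma$ with $\ell(\gamma)=k$. It is a copy of $N$, because $\ker\ell$ contains no non trivial element of $\Gen$. On $N_k$ we have the functions $\chi_k=\chi\circ\gamma$ and, where defined, $\xi_k=\Psi_k^{-1}\circ w\circ\gamma$. Let $Y$ be the union of the open sets $\{|\xi_k|<1/2\}\subset N_k$. By (i), only $O(q)$ of them are non empty. The projection $Y\to W$ is a local biholomorphism, and we regard $\phi$ as a function on $Y$.

Cover $\supp\chi$ by finitely many holomorphic charts $(z,w)$, and use $(z,\xi_k)$ as coordinates on $Y$. By Cauchy's inequalities, the changes of coordinates and the functions $\chi_k$ have uniformly bounded derivatives. By (ii), at a point of $Y$ the functions $\xi_k$ of all the sheets through that point are defined, and they differ by $O(q^{-16})$ in $\mathcal C^5$ norm. Hence the smooth function $\zeta=\sum\chi_k\xi_k$ satisfies, in each chart $(z,\xi)$,
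\begin{equation}\label{eq:zeta}
\zeta=\xi+O(q^{-16})\quad\text{in }\mathcal C^5\text{ norm}.
\end{equation}
The set $\{|\zeta|\le1/4\}$ is compact, being closed and covered by the finitely many compact sets $\supp\chi_k\cap\{|\xi_k|\le1/3\}$.

\vspace{1em}

\paragraph*{\textbf{Step 2: the central fiber.}} The set $S=\{\zeta=0\}$ is a compact real surface. Call $k$ \emph{central} if $|\Re\Psi_k(0)|\le2$. For such $k$, the set $S_k=S\cap N_k$ is a graph over $L_1$ by \eqref{eq:zeta}, so it is connected. These sets cover $S$. If $s$ is one of $T^{\pm1},f_i^{\pm1}$ and both $k$ and $k+\ell(s)$ are central, then $S_k$ meets $S_{k+\ell(s)}$, by the choice of $L_1$. Since $\ell$ is surjective, any two central indices are joined by such steps; we use $T^{\pm1}$ to remain among central indices. Thus $S$ is connected.

Give $S$ the metric induced by a fixed hermitian metric of $X$. By \eqref{eq:zeta}, $S$ has uniformly bounded geometry and area $O(q)$. Its Cheeger constant is therefore bounded below by a multiple of $1/q$, and the first non zero eigenvalue of its Laplacian $\Delta_S$ by a multiple of $q^{-2}$.

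By (iii), $S$ contains a disc of fixed radius whose projection lies in a fixed compact subset of the interior of $E$. Let $\beta$ be a function supported in this disc, with integral $1$ and uniformly bounded derivatives. Solve
\[\Delta_Su=1-\operatorname{area}(S)\,\beta,\qquad\int_Su=0.\]
The right-hand side of the first equation is $O(q)$ in $L^2$ and $\mathcal C^2$ norms. So $\|u\|_{L^2}=O(q^3)$, and local elliptic estimates give $\|u\|_{\mathcal C^3}=O(q^3)$. Extend $u$ to $\{|\zeta|\le1/4\}$ as $\sum\chi_k\,u\circ\pi_k$, where $\pi_k$ is the projection onto $S_k$ that preserves the $L_1$ coordinate. The $\mathcal C^3$ bound persists.

In a chart, $S$ is a graph $\xi=O(q^{-16})$. So on $S$ the quantity $\Delta_Su$ equals $u_{z\bar z}$ times a positive factor, bounded above and below, up to an error $O(q^{-13})$. It follows that, for some constant $c_0>0$,
\begin{equation}\label{eq:sub}
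u_{z\bar z}\geq c_0\quad\text{at all points with }|\zeta|\le2q^{-4}\text{ that do not project into }E.
\end{equation}

\vspace{1em}

\paragraph*{\textbf{Step 3: the maximum principle.}} Put
\[\rho=|\zeta|^2-q^{-8}-q^{-15}u,\qquad Q=\{|\zeta|\le1/4,\ \rho\le0\}.\]
Since $q^{-15}u=O(q^{-12})$, the compact set $Q$ contains $S$, and $q^{-4}/2\le|\zeta|\le2q^{-4}$ on its boundary. Let $p$ be a maximum point of $\phi$ on $Q$. As $\phi$ is strictly plurisubharmonic, $p$ lies on the boundary. By (iii), the projection of $S$ comes arbitrarily close to $M$ when $\epsilon$ is small. So $\phi(p)>\max_E\phi$, and \eqref{eq:sub} applies at $p$.

At $p$ we have $\rho_\xi=\bar\zeta+O(q^{-12})$ and $\rho_z=O(q^{-12})$. Hence $d\rho\neq0$, and the complex tangent line of $\partial Q$ is spanned by $v=\partial_z+b\partial_\xi$ with $b=O(q^{-8})$. By \eqref{eq:zeta} and \eqref{eq:sub},
\[\Lev_\rho(v)=|b|^2+O(q^{-16})-q^{-15}\big(u_{z\bar z}+O(q^3|b|)\big)\le-c_0q^{-15}+O(q^{-16})<0.\]
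On the other hand, maximality gives $d\phi=t\,d\rho$ at $p$ with $t\geq0$, and $\Lev_\phi(v)\le t\,\Lev_\rho(v)\le0$. This contradiction proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Transversely affine foliations and torus bundles}

In this section $M$ is a connected real analytic Levi-flat hypersurface in a compact Kähler surface $X$. If $M$ is one-sided, it becomes two-sided in the unramified double cover of $X$ dual to its class modulo $2$.

\subsection{Algebraicity and affine structures}

\begin{coro}
If $X$ is algebraic and some leaf has infinite holonomy, then $\F$ extends to a singular algebraic foliation of $X$.
\end{coro}

\begin{proof}
The foliation extends holomorphically to a neighbourhood of $M$. By Theorem \ref{thm:main}, the extension theorem \cite[Theorem 5.1]{Canales} applies to each component of $X\setminus M$.
\end{proof}

The next statement sharpens \cite[Theorem 6.8]{Canales}, which provides a transverse invariant measure.

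\begin{coro}\label{cor:affine}
If $M$ is two-sided and $\F$ is transversely affine, then $\F$ has no holonomy and is defined by a closed analytic $1$-form.
\end{coro}

\begin{proof}
Adachi and Biard proved that in this situation $X\setminus M$ is not strongly pseudoconvex \cite[Theorem 1]{AB}. By Theorem \ref{thm:main}, $\F$ has no holonomy. The affine structure identifies the leaf space of $\hat M$ with an interval, on which $G$ acts freely by affine maps. So $G$ consists of translations of a line or of dilations of a half-line, and it preserves $dx$ or $dx/x$.
\end{proof}

\subsection{Hyperbolic torus bundles as Levi-flat hypersurfaces}

\begin{thm}\label{thm:torus}
If $M$ is diffeomorphic to a hyperbolic torus bundle, then $\F$ is a fibration over the circle whose fibers are elliptic curves.
\end{thm}

A double cover of a hyperbolic torus bundle is again such a bundle, and we first assume $M$ two-sided. Write $\pi_1(M)=\Lambda\rtimes_A\Z$, where $\Lambda=\Z^2$ and the matrix $A$ has real eigenvalues of modulus different from $1$. Let $e:\pi_1(M)\to\Z$ be the projection. It spans $H^1(M,\R)$. Let $\omega$ be a Kähler form.

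\begin{lem}\label{lem:twisted}
Suppose that $\F$ has holonomy and a compact leaf. Then the compact leaves are homologous to the fiber, up to sign. Near $M$ there is a non zero multivalued meromorphic $1$-form that is multiplied by $\lambda^{e(\gamma)}$ along each loop $\gamma$, where $|\lambda|\neq1$.
\end{lem}

\begin{proof}
Compact leaves have positive $\omega$-area, so they do not bound and there is no Reeb component. By Novikov's theorems \cite{Novikov}, the leaves are $\pi_1$-injective and the leaf space $\mathcal E$ of the universal cover is a simply connected $1$-manifold, possibly not Hausdorff. Since $\pi_1(M)$ is solvable, a compact leaf is a torus. It is homologous to the fiber up to sign, so its fundamental group is $\Lambda$. The positivity of areas shows that all the signs agree.

By Lemma \ref{lem:flat}, the compact leaves lift to a sequence of tori $C_j$, $j\in\Z$, in the infinite cyclic cover. They are all cooriented towards the same end. They define points $c_j\in\mathcal E$ fixed by $\Lambda$, at which the action of $\Lambda$ is not trivial.

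We show that $\mathcal E$ is a line. Choose $\gamma\in\Lambda$ with a non trivial germ at $c_j$. By analyticity, $c_j$ is an isolated fixed point, and we may assume that $\gamma$ contracts a small interval $J$ on the right of $c_j$. Then $B^+=\bigcup_n\gamma^{-n}J$ is a $\Lambda$-invariant interval on which $\gamma$ has no fixed point. Define $B^-$ in the same way on the left of $c_{j+1}$.

There is no exceptional minimal set between $C_j$ and $C_{j+1}$. Otherwise, by Theorem \ref{thm:classical}(2), an element of $\Lambda$ would have a hyperbolic fixed point accumulated by its own $\Lambda$-orbit, and this orbit consists of fixed points. So every leaf between $C_j$ and $C_{j+1}$ accumulates on one of them, and the connected open subset of $\mathcal E$ between $c_j$ and $c_{j+1}$ is $B^+\cup B^-$. As $\mathcal E$ is simply connected, $B^+\cap B^-$ is a non empty invariant interval. It must then be equal to both $B^+$ and $B^-$. Thus $\mathcal E\simeq\R$.

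The kernel of the action of $\Lambda$ is $A$-invariant and has infinite index, so it is trivial. Hence $\Lambda$ defines an abelian group of analytic germs of rank two at each $c_j$. Such a group lies in the flow of an analytic vector field, with a dense set of times. If some germ is hyperbolic, this follows from Koenigs' linearization theorem. If all germs are tangent to the identity, they lie in a formal flow, and the formal vector field converges because the group of times is not cyclic \cite{Ecalle}.

These vector fields extend by invariance to the adjacent intervals. There, the orbits being dense, an invariant vector field is unique up to a constant factor. After rescaling, they glue to an analytic $\Lambda$-invariant vector field $\xi$ on $\mathcal E$, unique up to a constant. The generator of $\Z$ multiplies $\xi$ by a constant. This constant is an eigenvalue of $A^{\pm1}$, because the flow times define an eigenvector in $\operatorname{Hom}(\Lambda,\R)$. The $1$-form dual to $\xi$, pulled back to $M$ and extended meromorphically, has the required property.
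\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Suppose that $\F$ has holonomy. If it had no compact leaf, it would be analytically conjugate to a transversely affine model, by a theorem of Ghys and Sergiescu \cite{GS}. Corollary \ref{cor:affine} excludes this. So there is a compact leaf $C$, and Lemma \ref{lem:twisted} provides a multivalued form $\alpha$.

Let $D$ be a component of $X\setminus M$. By Theorem \ref{thm:main} it is strongly pseudoconvex. In particular it has a single end, which is a collar of $M$. Let $E$ be its exceptional set. Choose holomorphic functions $F_1,F_2$ on $D$ with $dF_1\wedge dF_2\not\equiv0$. On the collar write $\alpha=F\,dF_1+F'\,dF_2$, where we may assume $F\not\equiv0$. Then $\eta=dF/F$ is a single-valued closed meromorphic form with integer residues. Its coefficients in the frame $dF_1,dF_2$ extend meromorphically to $D$, by the Hartogs extension theorem on the normal Stein reduction of $D$ \cite{MP}. So $\eta$ extends to $D$.

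A polar curve of $\eta$ that is not contained in $E$ is not compact. It therefore meets the collar, and its residue is an integer. Hence the real parts of the periods of $\eta$ define a class $e'\in H^1(D\setminus E,\R)$, whose restriction to the collar is $(\log|\lambda|)\,e$.

The intersection form on the components $E_i$ of $E$ is negative definite \cite{Grauert}. So some class $[\omega]+\sum a_i[E_i]$ vanishes on each $E_i$, and hence near $E$. It is represented by a closed form $\omega'$ that is zero near $E$ and equal to $\omega$ near $M$. Stokes' formula on $\bar D\setminus E$ and Poincaré duality in $M$ give
\[0=\int_Me'\wedge\omega'=\pm\log|\lambda|\int_C\omega\neq0,\]
a contradiction.

So $\F$ has no holonomy. The group $G$ of Theorem \ref{thm:classical}(3) is then $\Z$, because $b_1(M)=1$. The leaves are the fibers of a fibration over the circle. Their fundamental group is $\Lambda$, so they are elliptic curves.

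Finally, $M$ cannot be one-sided. Its double cover would be fibered as above, and the deck involution would reverse the coorientation of the fibers. It would then act by $-1$ on the first real cohomology group of the cover, contradicting $b_1(M)=1$.
\end{proof}

\end{document}
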